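\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\grad}{grad}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\inner}{\langle}{\rangle}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}

\title[Inverse problem for the Navier--Stokes equations]{A short proof of uniqueness in the inverse problem for the geometric Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kian, Oksanen and Zhao that the local source-to-final value map of the Navier--Stokes system determines a compact Riemannian manifold with boundary. The data match the Stokes eigenforms of two manifolds on the observation set. The resulting correspondence of flows preserves small distances to the support of the vorticity, and this forces the matching to spread over the whole manifold. The pressure plays no part, and the proof also applies to weak solutions.
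\end{abstract}

\maketitle

\section{Introduction}

A viscous incompressible fluid in a curved space is governed by the Navier--Stokes equations on a Riemannian manifold \cite{EM}, \cite[Chapter 17]{Taylor}. The metric enters both the viscous term and the incompressibility constraint. One may therefore hope to find the metric, and the manifold itself, by stirring the fluid in a small region and recording its velocity there.

In Euclidean domains, related inverse problems have been solved for the viscosity, see for instance \cite{LUW,LW}. The geometric problem was posed by Kian, Oksanen and Zhao \cite{KOZ}, and the uniqueness theorem below is theirs. Our contribution is a much shorter proof, which uses none of the results of \cite{KOZ}.

\subsection{Notations and main result}

Throughout, $(M,g)$ is a smooth compact connected Riemannian manifold of dimension $n\ge2$, with smooth and possibly empty boundary, and with interior $M^\circ$. All forms are real, and $1$-forms are identified with vector fields. We write $\inner{\cdot,\cdot}$ and $\norm{\cdot}$ for the $L^2$ product and norm, $d^*$ for the formal adjoint of $d$, and $\Delta=-dd^*-d^*d$. Let
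\[
W=\{v\in C_0^\infty\Omega^1(M^\circ): d^*v=0\},\qquad V=\{v\in H^1_0\Omega^1(M): d^*v=0\},
\]
and let $H$ be the closure of $V$ in $L^2\Omega^1(M)$. For fixed $T>0$, the Navier--Stokes system is
\begin{equation}\label{eq:NS}
\begin{cases}
\p_tu-\Delta u+\nabla_uu+dp=f,\quad d^*u=0,&\text{in }[0,T]\times M,\\
u|_{[0,T]\times\p M}=0,\quad u|_{t=0}=0.
\end{cases}
\end{equation}
By a \emph{solution} we mean a weakly continuous $u:[0,T]\to H$, belonging to $L^2(0,T;V)$, such that for all $t\in[0,T]$ and all $v\in V$ that are smooth on $M$,
\begin{gather}
\inner{u(t),v}=\int_0^t\big(\inner{f,v}-\inner{du,dv}+\inner{u,\nabla_uv}\big)\,ds,\label{eq:weak}\\
\tfrac12\norm{u(t)}^2\le\int_0^t\inner{f,u}\,ds.\label{eq:energy}
\end{gather}
These are conditions of Leray--Hopf type. Every classical solution of \eqref{eq:NS} satisfies them, as one sees by pairing the equation with $v$ and with $u$ and integrating by parts.

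Let $\omega\subset M$ be open and nonempty. A \emph{local source-to-final value map} is a map
\[
\cN(f)=u_f(T)|_\omega ,
\]
where $u_f$ is a solution with source $f$. Of its domain we ask only that, for each $f\in C_0^\infty((0,T);C_0^\infty\Omega^1(\omega\cap M^\circ))$, it contain $\eps f$ for all small $\eps>0$.

\begin{theorem}\label{thm:main}
For $j=1,2$, let $(M_j,g_j)$ be as above, and let $\cN_j$ be a local source-to-final value map on a nonempty open set $\omega_j\subset M_j$. Suppose that a diffeomorphism $\Phi:\omega_1\to\omega_2$ satisfies
\begin{equation}\label{eq:data}
\cN_1(\Phi^*f)=\Phi^*\cN_2(f)
\end{equation}
whenever both sides are defined. Then $\Phi$ extends to a smooth isometry of $(M_1,g_1)$ onto $(M_2,g_2)$.
\end{theorem}

\begin{remark}
In \cite{KOZ}, $u_f$ is the classical solution and $f$ ranges over a small ball of a H\"older space. That map is of the kind just defined, so Theorem \ref{thm:main} contains \cite[Theorem 1]{KOZ}, where compactness is also a standing assumption. No existence or uniqueness theorem for \eqref{eq:NS} enters our proof. It does not matter which solutions are chosen to define $\cN$.
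\end{remark}

\subsection{Comparison to previous literature}

The only earlier proof known to us is that of \cite{KOZ}. There the map $\cN$ is linearized by Schauder theory and the implicit function theorem, and the data are transferred, through local spectral projections, to a hyperbolic Stokes system. The Boundary Control method \cite{Bel,BK,KKL} is then adapted to this system. This involves approximate controllability, the Blagove\v{s}\v{c}enski\u{\i} identity, inclusions among triples of balls, the recovery of cut distances, and a smooth structure on a space of distance functions. Finally, the source-to-solution operator is continued to larger sets and the local reconstructions are glued. For scalar waves and for waves on vector bundles, arguments of this type are found in \cite{HLOS,KOP,SS}.

We keep the overall plan of \cite{KOZ}: linearize, pass to spectral data, use a wave equation locally, and continue. We also keep the two classical facts behind the Boundary Control method, namely finite speed of propagation and Tataru's unique continuation theorem. The constructions listed above are not needed, for three reasons.
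\begin{enumerate}
\item Only a weak limit is required in the linearization, and the energy inequality provides it.
\item The vorticity solves a wave equation without pressure. The two classical facts then show directly that distances to its support are the same on both manifolds, see \eqref{eq:supp}. A first derivative test turns this into a local isometry.
\item We continue the eigenforms along with the isometry. Since they separate points, the local isometries agree automatically on overlaps. Since they vanish on the boundary, the continuation cannot run into it.
\end{enumerate}

Several ingredients are borrowed. First order linearization goes back to Isakov \cite{Isa}. The passage from parabolic to spectral data is that of \cite{CK,KOZ}, and the matching of eigenspaces is standard, see \cite{Yli} for a recent account. Reading off the metric from differentials of distance functions is the usual last step of the Boundary Control method \cite{KKL,HLOS,KOZ}. The continuation in (3) is modeled on the argument of Lassas, Taylor and Uhlmann \cite{LTU} for analytic manifolds, with eigenforms in place of Green functions; compare also \cite{BBG,IKL}. The idea of deriving an isometry from an intertwining operator appears, for order isomorphisms and scalar heat flows, in \cite{ABE}. We have not seen the argument of Proposition \ref{prop:local} elsewhere.

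\subsection{Outline of the paper}

Section \ref{sec:prelim} states the classical results that we quote, and Section \ref{sec:stokes} records two properties of the Stokes eigenforms. The local spectral projections are recovered in Section \ref{sec:lin}. Section \ref{sec:wave} treats the vorticity wave equation, and Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

We write $B(z,r)$ for open metric balls. For $z\in M^\circ$, let $\inj(z)$ be the supremum of those $r$ for which $\exp_z$ maps $\{|v|<r\}$ diffeomorphically onto an open subset of $M^\circ$. This subset is then $B(z,r)$, and $\dist(z,\exp_zv)=|v|$. The function $\inj$ has a positive lower bound on each compact subset of $M^\circ$. If $\dist(y,z)$ is less than both $\inj(y)$ and $\inj(z)$, then $\dist(\cdot,z)^2$ is smooth near $y$, and
\begin{equation}\label{eq:grad}
\grad_y\tfrac12\dist(y,z)^2=-\exp_y^{-1}z,
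\end{equation}
a vector of length $\dist(y,z)$. See \cite[Chapters 5 and 6]{Lee}.

Up to a constant, the principal symbol of $d^*$ is contraction with $\xi$. Since $n\ge2$, it is nonzero on $2$-forms for every $\xi\neq0$. Hence every neighborhood of a point $x\in M^\circ$ supports a test $2$-form $\beta$ such that $f=d^*\beta$ is nonzero at $x$. This form satisfies
\begin{equation}\label{eq:bump}
f\in W,\qquad f(x)\ne0,\qquad df\not\equiv0,
\end{equation}
the last because $\inner{df,\beta}=\norm{f}^2$.

We quote four results on linear equations. In the last three, $w$ is a smooth differential form of any degree.

\smallskip
\noindent\textbf{(R)} \emph{Stokes regularity} \cite[Chapter 17, Appendix A]{Taylor}. Let $m\ge0$ be an integer, $u\in V$ and $f\in H^m\Omega^1(M)$. If $\inner{du,dv}=\inner{f,v}$ for all $v\in V$, then $u\in H^{m+2}\Omega^1(M)$ and $\norm{u}_{H^{m+2}}\le C_m(\norm{f}_{H^m}+\norm{u})$.

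\smallskip
\noindent\textbf{(E)} \emph{Elliptic unique continuation} \cite{Aro}. If $(\Delta+\lambda)w=0$ in a connected open subset of $M^\circ$, with $\lambda\in\R$, and $w$ vanishes near one of its points, then $w$ vanishes in the whole subset.

\smallskip
\noindent\textbf{(F)} \emph{Finite speed of propagation} \cite[Section 3.2]{BGP}. Let $(\p_t^2-\Delta)w=0$ in $\R\times M^\circ$ and $r\le\inj(z)$. If $w=\p_tw=0$ on $\{0\}\times B(z,r)$, then $w(t,y)=0$ for $|t|+\dist(y,z)<r$.

\smallskip
\noindent\textbf{(T)} \emph{Tataru's theorem} \cite{Tat}, in its form for systems with scalar principal part \cite{EINT}; see also \cite[Section 2.3]{KOP}. Let $(\p_t^2-\Delta)w=0$ near $q\in\R\times M^\circ$, and let $\theta(t,y)$ be a smooth function with $|\p_t\theta|<|d_y\theta|$ at $q$. If $w$ vanishes in the set $\{\theta<\theta(q)\}$ near $q$, then $w$ vanishes in a neighborhood of $q$.

\section{Stationary Stokes system}\label{sec:stokes}

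For $v\in V$, the Weitzenb\"ock formula gives $\norm{dv}^2=\norm{\nabla v}^2+\inner{\mathrm{Ric}\,v,v}$. The form $\inner{du,dv}$ on $V$ is therefore closed, and it defines a self-adjoint operator $A\ge0$ in $H$, the Stokes operator. By Rellich's theorem, $H$ has an orthonormal basis of eigenforms $\phi_k$, with eigenvalues $\lambda_k\to\infty$. We let $\Pi_\lambda$ be the orthogonal projection of $L^2\Omega^1(M)$ onto $\ker(A-\lambda)$, and set
\[
\cD=\bigcap_{m}D(A^m)=\Big\{\sum_kc_k\phi_k:\ \sum_k\lambda_k^mc_k^2<\infty\text{ for all }m\ge0\Big\}.
\]
By (R), $D(A^m)$ embeds continuously in $H^{2m}\Omega^1(M)$. Thus the $\phi_k$ are smooth up to the boundary, and the expansion of any element of $\cD$ converges in $C^\infty(M)$. For $f\in W$ we have $Af=d^*df=-\Delta f\in W$, so $W\subset\cD$.

Testing the eigenvalue equation with $d^*\beta$, where $\beta$ is a test $2$-form, gives $dd^*d\phi_k=\lambda_kd\phi_k$. Hence
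\begin{equation}\label{eq:eig}
d^*\phi_k=0,\qquad(\Delta+\lambda_k)\,d\phi_k=0,\qquad\phi_k|_{\p M}=0.
\end{equation}

\begin{lemma}\label{lem:uc}
Let $v$ be a smooth $1$-form on a connected open subset of $M^\circ$, with $d^*v=0$ and $(\Delta+\lambda)\,dv=0$. If $v$ vanishes near a point, then $v=0$.
\end{lemma}

\begin{proof}
By (E), $dv=0$. Then $\Delta v=0$, and (E) applies again.
\end{proof}

\begin{lemma}\label{lem:sep}
Let $x\in M^\circ$ and $y\in M$. If there is a linear map $L:T_y^*M\to T_x^*M$ with $\phi_k(x)=L\phi_k(y)$ for all $k$, then $x=y$. In particular, $\phi_k(x)\neq0$ for some $k$.
\end{lemma}

\begin{proof}
Expanding in eigenforms, we get $f(x)=Lf(y)$ for all $f\in W$. If $x\ne y$, this fails for a form as in \eqref{eq:bump} supported away from $y$. For the last claim, take $L=0$ and any $y\ne x$.
\end{proof}

\section{Linearization and recovery of local spectral projections}\label{sec:lin}

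\begin{lemma}\label{lem:lin}
Let $\chi\in C_0^\infty(0,T)$ and $h\in C_0^\infty\Omega^1(M^\circ)$, and let $u_\eps$ be a solution with source $\eps\chi(t)h$. Then, weakly in $L^2\Omega^1(M)$ as $\eps\to0^+$,
\[
\eps^{-1}u_\eps(T)\rightharpoonup\sum_\lambda\Big(\int_0^T\chi(s)e^{-\lambda(T-s)}\,ds\Big)\Pi_\lambda h .
\]
\end{lemma}

\begin{proof}
Taking the supremum over $t$ in \eqref{eq:energy} gives $\sup_t\norm{u_\eps(t)}\le2\eps\norm{\chi}_{L^1}\norm{h}$. Fix $k$. Since $\nabla\phi_k$ is bounded, \eqref{eq:weak} shows that $a(t)=\inner{u_\eps(t),\phi_k}$ satisfies
\[
a'+\lambda_ka=\eps\chi\inner{h,\phi_k}+O(\eps^2),\qquad a(0)=0,
\]
with an error that is uniform in $t$. Thus $\eps^{-1}u_\eps(T)$ is bounded in $H$, and its $k$-th coefficient tends to $\inner{h,\phi_k}\int_0^T\chi(s)e^{-\lambda_k(T-s)}\,ds$.
\end{proof}

From now on we assume the hypotheses of Theorem \ref{thm:main}, and an index $j=1,2$ marks the objects belonging to $M_j$. A diffeomorphism preserves interior points, so we may replace $\omega_j$ by $\omega_j\cap M_j^\circ$. An isometry that agrees with $\Phi$ on the smaller set agrees with it on the original one, by continuity.

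\begin{proposition}\label{prop:proj}
For all $\lambda\ge0$ and $h\in C_0^\infty\Omega^1(\omega_2)$,
\begin{equation}\label{eq:proj}
\Pi_{1,\lambda}\Phi^*h=\Phi^*\Pi_{2,\lambda}h\quad\text{in }\omega_1 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\eta\in C_0^\infty\Omega^1(\omega_1)$. By a change of variables, there is a test form $\tilde\eta$ on $\omega_2$ with $\inner{\Phi^*v,\eta}=\inner{v,\tilde\eta}$ for all $v\in L^2\Omega^1(M_2)$. The numbers
\[
c_\lambda=\inner{\Pi_{1,\lambda}\Phi^*h,\eta}-\inner{\Pi_{2,\lambda}h,\tilde\eta}
\]
vanish unless $\lambda$ is an eigenvalue of $A_1$ or $A_2$, and $\sum|c_\lambda|<\infty$ by the Cauchy--Schwarz and Bessel inequalities. Apply \eqref{eq:data} to $\eps\chi h$, pair with $\eps^{-1}\eta$, and use Lemma \ref{lem:lin}. Since $\chi$ is arbitrary, $\sum c_\lambda e^{-\lambda t}=0$ for $0<t<T$, and by analyticity for all $t>0$. If some $c_\lambda$ were nonzero, the term with the least such $\lambda$ would dominate as $t\to\infty$. So all $c_\lambda$ vanish.
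\end{proof}

\section{The vorticity wave equation}\label{sec:wave}

For $f=\sum c_k\phi_k\in\cD$, define the $2$-form
\[
w^f(t)=\sum_kc_k\cos(t\sqrt{\lambda_k})\,d\phi_k .
\]
The series converges with all its derivatives on $\R\times M$. By \eqref{eq:eig},
\[
(\p_t^2-\Delta)w^f=0,\qquad w^f(0)=df,\qquad\p_tw^f(0)=0 .
\]
We shall need no boundary condition for $w^f$.

\begin{lemma}\label{lem:wave}
Let $f\in\cD$, $z\in M^\circ$ and $0<s\le\inj(z)$. Then $df=0$ in $B(z,s)$ if and only if $w^f$ vanishes in a neighborhood of the segment $(-s,s)\times\{z\}$.
\end{lemma}

\begin{proof}
The forward implication is (F). For the converse, let $\delta>0$ and
\[
\theta(t,y)=\dist(y,z)+\sqrt{t^2+\delta^2}.
\]
Suppose that $\supp w^f$ meets $\{\theta<s\}$. The sublevel sets of $\theta$ are compact, so $\theta$ attains its minimum over $\supp w^f$ at a point $q\in(-s,s)\times B(z,s)$. By hypothesis, $q$ is not on the segment. Hence $\theta$ is smooth near $q$, and $|\p_t\theta|<1=|d_y\theta|$ there. As $w^f=0$ in $\{\theta<\theta(q)\}$, (T) gives $q\notin\supp w^f$, a contradiction. Thus $w^f=0$ in $\{\theta<s\}$. Now put $t=0$ and let $\delta\to0$.
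\end{proof}

\begin{remark}
The choice of the vorticity matters. In the hyperbolic Stokes system, a short impulse with profile $h$ produces a velocity that is to leading order a multiple of the Leray projection of $h$, and this projection does not in general vanish outside $\supp h$. For this reason the finite speed statement in \cite[Section 6]{KOZ}, which concerns the velocity and allows arbitrary localized sources, appears to need a further hypothesis. Nothing here depends on that statement.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The metric and the eigenforms in the accessible domain}

\begin{proposition}\label{prop:omega}
The map $\Phi$ is an isometry. Moreover, there are orthonormal eigenbases $(\phi_k)$ of $A_1$ and $(\psi_k)$ of $A_2$, with the same eigenvalues $\lambda_k$, such that $\phi_k=\Phi^*\psi_k$ in $\omega_1$ for all $k$.
\end{proposition}

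\begin{proof}
Let $\beta\in C_0^\infty\Omega^2(\omega_2)$ and $h=d_2^*\beta\in W_2$. Summing \eqref{eq:proj} over $\lambda$, we see that $\Phi^*h$ agrees in $\omega_1$ with an element of $H_1$. So $\Phi^*h$ is coclosed, that is, $\Phi^*h\in W_1$. We may therefore multiply \eqref{eq:proj} by $\lambda$ and sum again, which gives $\Delta_1\Phi^*h=\Phi^*\Delta_2h$. If we identify $\omega_1$ with $\omega_2$ by $\Phi$, this says that the differential operator $(\Delta_1-\Delta_2)d_2^*$ is zero on $2$-forms. Its principal symbol is, up to sign, $|\xi|_{g_1}^2-|\xi|_{g_2}^2$ times that of $d_2^*$, which is nonzero for $\xi\ne0$. Hence $g_1=\Phi^*g_2$.

Fix $\lambda$ and let $E_j=\ker(A_j-\lambda)$. An element of $E_j$ that is orthogonal to $\Pi_{j,\lambda}C_0^\infty\Omega^1(\omega_j)$ vanishes in $\omega_j$, and so is zero by Lemma \ref{lem:uc}. Thus $\Pi_{j,\lambda}$ maps $C_0^\infty\Omega^1(\omega_j)$ onto the finite dimensional space $E_j$. Since $\Phi$ is an isometry, \eqref{eq:proj} gives, for every $h\in C_0^\infty\Omega^1(\omega_2)$,
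\[
\norm{\Pi_{1,\lambda}\Phi^*h}^2=\inner{\Pi_{1,\lambda}\Phi^*h,\Phi^*h}=\inner{\Pi_{2,\lambda}h,h}=\norm{\Pi_{2,\lambda}h}^2 .
\]
So $\Pi_{2,\lambda}h\mapsto\Pi_{1,\lambda}\Phi^*h$ is a well defined linear isometry of $E_2$ onto $E_1$. By \eqref{eq:proj}, it acts as $\Phi^*$ in $\omega_1$. For each $\lambda$, choose an orthonormal basis of $E_2$ and take its image in $E_1$.
\end{proof}

We fix these bases. A smooth map $F$ from an open subset of $M_1^\circ$ into $M_2^\circ$ will be called a \emph{matching} if
\[
F^*g_2=g_1\qquad\text{and}\qquad F^*\psi_k=\phi_k\quad\text{for all }k .
\]
Thus $\Phi$ is a matching. The data will not be used again, and what follows is symmetric in $M_1$ and $M_2$.

\subsection{The metric in a geodesic ball}

\begin{proposition}\label{prop:local}
Let $F$ be a matching defined near $x$, and let $x'=F(x)$. Suppose that $B_1(x,r)$ and $B_2(x',r)$ consist of interior points at which $\inj\ge2r$. Then
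\[
G=\exp_{x'}\circ\,dF_x\circ\exp_x^{-1}:B_1(x,r)\to B_2(x',r)
\]
is a matching.
\end{proposition}

\begin{proof}
The map $G$ is a diffeomorphism. Local isometries commute with exponential maps, so $G=F$ on a small ball $B\subset B_1(x,r)$ centered at $x$.

\emph{Step 1: distances to supports.} For $f=\sum c_k\phi_k\in\cD_1$, put $f'=\sum c_k\psi_k\in\cD_2$. Then $w_1^f=G^*w_2^{f'}$ in $\R\times B$. Let $z\in B$ and $0<s\le2r$. By Lemma \ref{lem:wave} on the two manifolds, $df$ vanishes in $B_1(z,s)$ exactly when $df'$ vanishes in $B_2(Gz,s)$. In other words,
\begin{equation}\label{eq:supp}
\min\{\dist_1(z,\supp df),\,2r\}=\min\{\dist_2(Gz,\supp df'),\,2r\},\qquad z\in B .
\end{equation}

\emph{Step 2: distances to points.} We claim that
\begin{equation}\label{eq:dist}
\dist_2(Gz,Gy)=\dist_1(z,y),\qquad z\in B,\ y\in B_1(x,r).
\end{equation}
Fix $y$. For $0<\eps<r$, use \eqref{eq:bump} to choose $f\in W_1$ with $\emptyset\ne\supp df\subset B_1(y,\eps)$. By \eqref{eq:supp} with $z=x$, there is a point $y_\eps\in\supp df'$ such that
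\[
\dist_2(x',y_\eps)\le\dist_1(x,y)+\eps .
\]
By \eqref{eq:supp} again, and since $\dist_1(z,y)<2r$,
\[
\dist_2(Gz,y_\eps)\ge\dist_1(z,y)-\eps\qquad\text{for all }z\in B .
\]
Let $y'\in M_2$ be a limit point of $y_\eps$ as $\eps\to0$. Then
\begin{equation}\label{eq:ineq}
\dist_2(Gz,y')\ge\dist_1(z,y)\quad\text{for all }z\in B,\text{ with equality at }z=x .
\end{equation}
In particular $y'\in B_2(x',r)$, and the smooth function $z\mapsto\dist_2(Gz,y')^2-\dist_1(z,y)^2$ on $B$ has a minimum at $x$. By \eqref{eq:grad}, the vanishing of its gradient means that
\[
\exp_{x'}^{-1}y'=dF_x(\exp_x^{-1}y),
\]
that is, $y'=Gy$. So \eqref{eq:ineq} is the inequality ``$\ge$'' in \eqref{eq:dist}. The same argument with the manifolds interchanged, and $G^{-1}$ in place of $G$, gives the reverse inequality.

\emph{Step 3: the metric and the eigenforms.} Fix $y\in B_1(x,r)$. For $z\in B$, let $\xi_z\in T_y^*M_1$ be the differential at $y$ of the function
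\[
\tfrac12\dist_1(\cdot,z)^2=\tfrac12\dist_2(G(\cdot),Gz)^2 .
\]
By \eqref{eq:grad} on the two manifolds, $\xi_z$ has length $\dist_1(y,z)$ with respect to both $g_1$ and $G^*g_2$. Also, $\xi_z$ is $g_1$-dual to $-\exp_y^{-1}z$, so these covectors fill a nonempty open set as $z$ ranges over $B$. Two quadratic forms that agree on such a set are equal. Hence $G^*g_2=g_1$ in $B_1(x,r)$.

Now \eqref{eq:eig} shows that $\phi_k-G^*\psi_k$ satisfies the equations of Lemma \ref{lem:uc} in $B_1(x,r)$. It vanishes in $B$, and hence everywhere in $B_1(x,r)$.
\end{proof}

\subsection{The metric on the entire manifold}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $F$ and $\tilde F$ are matchings defined near $x$, then
\[
(dF_x)^*\psi_k(Fx)=\phi_k(x)=(d\tilde F_x)^*\psi_k(\tilde Fx)\qquad\text{for all }k .
\]
Since $dF_x$ is invertible, Lemma \ref{lem:sep} gives $Fx=\tilde Fx$. So the union of all matchings is a matching $F$. Its domain $O\subset M_1^\circ$ is open, and $F$ extends $\Phi$.

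We show that $O$ is closed in $M_1^\circ$. Let $x_m\in O$ converge to $x\in M_1^\circ$. After passing to a subsequence, $F(x_m)\to x'\in M_2$, and then $|\psi_k(x')|=|\phi_k(x)|$ for all $k$. By Lemma \ref{lem:sep} these numbers are not all zero, so $x'\notin\p M_2$. Hence there is $r>0$ such that $B_1(x,2r)$ and $B_2(x',2r)$ consist of interior points at which $\inj\ge2r$. For large $m$, Proposition \ref{prop:local} applies at $x_m$ with this $r$, and gives $x\in B_1(x_m,r)\subset O$. As $M_1^\circ$ is connected, $O=M_1^\circ$.

Starting from $\Phi^{-1}$, we obtain in the same way a local isometry $F':M_2^\circ\to M_1^\circ$ with $F'^*\phi_k=\psi_k$. Then $F'\circ F$ preserves every $\phi_k$ and $F\circ F'$ preserves every $\psi_k$. By Lemma \ref{lem:sep}, both maps are the identity. Thus $F$ is an isometry of $M_1^\circ$ onto $M_2^\circ$.

Finally, $M_j$ is the metric completion of $M_j^\circ$, so $F$ extends to a distance preserving bijection $M_1\to M_2$ that takes boundary to boundary. It preserves the distance $s$ to the boundary, and hence the field $\grad s$ in a collar. In boundary normal coordinates it therefore has the form $(s,y)\mapsto(s,F_0(y))$. Restricting to a level $s>0$ shows that $F_0$ is a diffeomorphism. So $F$ and its inverse are smooth up to the boundary.
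\end{proof}

\end{document}
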